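\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\vec}[1]{{\boldsymbol{#1}}}
\newcommand{\cc}{c_{\mathrm{crit}}}
\newcommand{\Rg}{R_{\mathrm{gyr}}}
\newcommand{\df}{d_{\mathrm{f}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{The shear viscosity of gelling melts diverges\\
faster than the Rouse estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a melt of randomly crosslinked Brownian monomers with
excluded-volume interactions. The critical exponent of its static shear
viscosity is known to obey $k\ge 2\nu-\beta$, and scaling theories predict
equality. We derive the strict inequality $k>2\nu-\beta$: the viscosity exceeds
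the mass-weighted mean square radius of gyration by a positive power of the
correlation length. The derivation is variational. It assumes the static
scaling laws of percolation below six dimensions and involves no approximation
to the dynamics. The additional divergence arises without entanglements. It is
caused by the mutual avoidance of distinct clusters on all length scales.
\end{abstract}

\section{Introduction}

A liquid stops flowing when the concentration $c$ of permanent crosslinks
reaches the gel point $\cc$. On the sol side this is announced by a divergence
of the static shear viscosity, $\eta\sim(\cc-c)^{-k}$. The geometry of the sol
is described by percolation theory \cite{StAh94,PeGo00}. The largest clusters
extend over the correlation length $\xi\sim(\cc-c)^{-\nu}$, and in $d<6$
dimensions they have the fractal dimension $\df=d-\beta/\nu$, where $\beta$ is
the exponent of the gel fraction. It is an old question whether $\nu$ and
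$\beta$ also determine $k$.

For melts without hydrodynamic interactions and entanglements, the customary
answer is the so-called Rouse value $k=2\nu-\beta$ \cite{Gen78,MaAd88}. It
follows if every cluster contributes in proportion to its mass and to its
squared radius of gyration, with a friction per monomer that does not depend on
the size of the cluster. In $d=3$ this gives $k\approx1.33$. Some experiments
\cite{LuMo95} and lattice simulations \cite{GaAr00} come close to this number,
whereas molecular dynamics gives $k\approx0.7$ \cite{VePl01}. The Rouse value
has also been regarded as an upper limit for $k$ \cite{GaAr00}.

Few results have been derived from an equation of motion. The model without
excluded volume is solvable and has $k\approx0.71$ in $d=3$ \cite{BrLo99}.
K\"ohler, L\"owe, M\"uller and Zippelius \cite{KLMZ} included excluded volume by
means of Fixman's variational principle \cite{Fix83}. Using static percolation
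scaling, they obtained $k\ge2\nu-\beta$, which to our knowledge is still the
best bound. They found a matching upper bound for an isolated cluster, but not
for the melt. Deviations from Rouse dynamics without entanglements have been
studied for monodisperse melts, within a Hartree approximation \cite{RoRe99}
and in simulations of linear chains \cite{WiPo11}, where they were traced to
the correlation hole.

Here we show that the Rouse value is not the exponent of the interacting melt.
We derive the lower bound
\begin{equation}
  \label{main}
  \overline{\eta}\ge \mathrm{const}\cdot\xi^{\,2-\beta/\nu+\theta}
  \qquad\text{with }\theta>0
\end{equation}
for the disorder-averaged viscosity, so that $k>2\nu-\beta$. As in \cite{KLMZ},
static percolation scaling is an input. We need it in a more detailed form,
which is stated as assumptions (A0)--(A3) in Section~\ref{sec:average}. No
dynamic scaling is assumed. The argument establishes that $\theta$ is positive,
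but does not provide a numerical value.

The idea is as follows. Near a large cluster, other clusters of any given
radius $r$ are depleted. A large cluster can therefore move only by displacing
smaller ones, which have to displace still smaller ones in turn. We construct a
test function that gains a constant factor from this effect in each of
$\sim\ln\xi$ ranges of scales. Test functions that involve the surroundings of
a particle are familiar from tracer diffusion \cite{Spo90}. The accumulation of
small gains over many scales into a strict inequality for an exponent is in the
spirit of Aizenman and Burchard's work on random curves \cite{AiBu99}.

\section{Model}

The energy and the dynamics are those of \cite{KLMZ}. There are $N$ monomers
with positions $\vec R_i$ in a $d$-dimensional volume $V$, at density
$\rho=N/V$. Permanent springs join the pairs $(i_e,j_e)$, and the potential
energy is
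\begin{equation}
  U:=\sum_e(\vec R_{i_e}-\vec R_{j_e})^2+\sum_{i<j}u(|\vec R_i-\vec R_j|).
\end{equation}
We have set $k_{\mathrm B}T$ and the length of a spring equal to one. The pair
potential $u$ represents excluded volume. The springs can cross each other. A
cluster is a connected component of the graph formed by monomers and springs.

We draw the crosslinks from the Deam--Edwards ensemble \cite{DeEd76}, for which
percolation exponents were found in \cite{PeGo00}; see also \cite{BrWe02}. Take
an equilibrium configuration of a liquid with pair potential
$u_0(r):=u(r)-z\mathrm e^{-r^2}$, where $z>0$. Give each pair at distance $r$
an independent Poisson number of springs with mean $z\mathrm e^{-r^2}$. The
probability of $n$ springs is $z^n\mathrm e^{-nr^2}\exp(-z\mathrm e^{-r^2})/n!$.
By Bayes' rule, the positions are thus distributed according to
$\mathrm e^{-U}$ when the crosslinks are given.

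Consequently, the thermal average $\langle\cdot\rangle_\eq$ followed by the
average over crosslinks is the expectation $\E$ in a continuum percolation
model. We write $\Prob$ for the corresponding probability. The simplest example
is the Gaussian-core melt, $u(r)=z\mathrm e^{-r^2}$. It has $u_0=0$ and leads
to the Poisson random connection model \cite{MeRo96}. The gel point is
approached by raising $\rho$ or $z$.

\section{Shear viscosity}

The monomers perform overdamped Brownian motion with friction constant $\zeta$
in the potential $U$ and in the external flow $\kappa y\vec e_x$. The intrinsic
viscosity is $\eta:=\lim_{\kappa\to0}\sigma^{xy}/(\rho\kappa)$, where
$\sigma^{xy}$ is the stationary Kirkwood stress. Let $K$ be the matrix whose
only nonzero entries are $K^{xy}=K^{yx}=1/2$. For a function $\phi$ of all
positions, define
\begin{equation}
  D\phi:=\sum_i K\vec R_i\cdot\partial_i\phi,\qquad
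  \Gamma\phi:=\sum_i|\partial_i\phi|^2,
\end{equation}
where $\partial_i$ is the gradient with respect to the position of monomer $i$.
We call $D\phi$ the response of $\phi$ to an affine strain. The variational
principle \cite{Fix83,KLMZ} states that
\begin{equation}
  \label{fixman}
  N\eta\ge2\langle D\phi\rangle_\eq-\zeta^{-1}\langle\Gamma\phi\rangle_\eq
\end{equation}
for every crosslink realisation and every smooth test function $\phi$, which
may depend on the crosslinks.

As in \cite{KLMZ}, we are concerned with the bulk and discard surface terms.
Accordingly, we only insert sums of local, translation-invariant terms. Let
$[\,\cdot\,]_\av:=\lim_{V\to\infty}V^{-1}\E[\,\cdot\,]$. Averaging
(\ref{fixman}) and optimising over a constant prefactor of $\phi$, we get
\begin{equation}
  \label{ratio}
  \overline\eta\ge\frac{\zeta}{\rho}\,\frac{[D\phi]_\av^2}{[\Gamma\phi]_\av}.
\end{equation}
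For the test function of \cite{KLMZ}, both $[D\phi]_\av$ and $[\Gamma\phi]_\av$
are of order $\xi^{2-\beta/\nu}$. We shall keep the first at this order and
lower the second by a power of $\xi$.

\section{Bounds for the viscosity}
\label{sec:bounds}

In this section the crosslinks are fixed, and all estimates are deterministic.
The construction has five parameters: $\delta$ (small), $\Lambda$ (large),
$\epsilon$ (small), an integer $L$ (large) and $q$ (small). They are chosen
\emph{in this order} and independently of $\xi$. We distinguish three kinds of
constants, whose values may change from line to line. Constants $C$ depend on
none of the parameters. Constants $C'$ may depend on $\delta$ and $\Lambda$.
Those implied by $O(\cdot)$ may depend on all parameters except $q$. None of
them depends on $\xi$.

Let $C_0$ be the fixed constant in the assumptions of
Section~\ref{sec:average}. A cluster is called an \emph{$r$-cluster} if it has
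between $r^{\df}/C_0$ and $C_0r^{\df}$ monomers. This property does not depend
on the positions. The symbol $\sum^{(r)}_{j,j'}$ denotes the sum over all
ordered pairs of monomers that belong to a common $r$-cluster. We write
$X=(\vec X_j)$ for the argument of a test function, and reserve
$R=(\vec R_j)$ for the true positions.

\paragraph{Starting function.}
All cut-off functions $h_0,\ldots,h_3$ below are smooth and take values in
$[0,1]$. Let $h_0$ be nondecreasing, with $h_0=0$ on $[0,2]$ and $h_0=1$ on
$[3,\infty)$. We set
\begin{equation}
  \phi_0(X):=\xi^{2-\df}\sum\nolimits^{(\xi)}_{j,j'}
  H\Big(\frac{\vec X_j-\vec X_{j'}}{\xi}\Big),\qquad
  H(\vec y):=h_0(|\vec y|)\,\frac{\vec y\cdot K\vec y}{|\vec y|}.
\end{equation}
Since $\nabla H$ is bounded, $|\partial_j\phi_0|\le C\xi$. From $h_0'\ge0$ and
$|\vec y\cdot K\vec y|\le|\vec y||K\vec y|$ we obtain
\begin{equation}
  \label{Hpos}
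  K\vec y\cdot\nabla H(\vec y)\ge h_0(|\vec y|)\,|K\vec y|^2/|\vec y|,
\end{equation}
so every pair contributes a nonnegative amount to $D\phi_0$.

\paragraph{One length scale.}
Fix a length $r$ and put $\ell:=\delta r$. Let $h_1=1$ on $[0,5]$ and $h_1=0$
on $[6,\infty)$. Let $h_2=1$ on $[3,C_0+1]$ and $h_2=0$ outside $(2,C_0+2)$.
Let $h_3(0)=0$ and $h_3=1$ on $[1,\infty)$. Finally, let
$\Delta_\ell(\vec x)=\ell^{-d}\Delta(\vec x/\ell)$, where $\Delta$ is a smooth
probability density supported in the unit ball. We define
\begin{align}
  m(\vec y)&:=r^{-2\df}\sum\nolimits^{(r)}_{j,j'}
  h_1\big(|\vec X_j-\vec y|/\ell\big)\,h_2\big(|\vec X_j-\vec X_{j'}|/r\big),\\
  \chi(\vec x)&:=\int\!\mathrm d^dy\;\Delta_\ell(\vec x-\vec y)\,
  h_3\big(m(\vec y)/\delta^{d+1}\big).
\end{align}
The field $\chi\in[0,1]$ indicates, with resolution $\ell$, where extended
$r$-clusters are present. For a unit vector $\vec e$ we put
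\begin{equation}
  w(\vec x,\vec e):=\int_0^{\Lambda r}\!\mathrm dt\,
  \Big(1-\frac{t}{\Lambda r}\Big)\chi(\vec x-t\vec e).
\end{equation}
Writing $\nabla$ for the gradient in $\vec x$, we find by an integration by
parts that
\begin{equation}
  \label{key}
  \vec e\cdot\nabla w=\chi(\vec x)-\overline\chi(\vec x,\vec e),\qquad
  \overline\chi(\vec x,\vec e):=\frac1{\Lambda r}\int_0^{\Lambda r}\!
  \mathrm dt\,\chi(\vec x-t\vec e).
\end{equation}
Thus $w$ decreases along $\vec e$ wherever $r$-clusters are depleted.

Derivatives in $\vec x$ and $\vec e$ act on $\Delta_\ell$ only. Moreover
$|\partial_jm|\le Cr^{-\df}/\ell$, because each monomer has at most
$C_0r^{\df}$ partners. For all orders $n,n'\ge0$ this gives
\begin{equation}
  \label{wbounds}
  |\nabla^n\partial_{\vec e}^{n'}w|\le C'_{n,n'}\,r^{1-n},\qquad
  |\partial_j\nabla^n\partial_{\vec e}^{n'}w|\le C'_{n,n'}\,r^{-\df-n}.
\end{equation}
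The second expression vanishes unless $|\vec X_j-\vec x|\le2\Lambda r$ and $j$
belongs to an $r$-cluster that contains a monomer $j'$ with
$|\vec X_j-\vec X_{j'}|\ge2r$.

\paragraph{One stage.}
We group the scales into stages $s=1,\ldots,S$, each with levels
$l=1,\ldots,L$, by setting
\begin{equation}
  \xi_s:=q^{(L+1)s}\xi,\qquad r_{s,l}:=q^l\xi_{s-1}.
\end{equation}
Here $S$ is the largest integer with $\xi_S\ge\sqrt\xi$. For small $q$, no
cluster is an $r$-cluster for more than one of the lengths $\xi$ and $r_{s,l}$.

Fix a stage, abbreviate $r_l:=r_{s,l}$, and let $w_l,\chi_l,\overline\chi_l$ be
the above fields for $r=r_l$. Let $f_0(\vec x)$ be one of the Cartesian
coordinates of $\vec x$, and define recursively
\begin{equation}
  \label{frec}
  f_l(\vec x):=f_{l-1}(\vec x)+\epsilon\,|\vec g|\,
  w_l\big(\vec x,\vec g/|\vec g|\big),\qquad \vec g:=\nabla f_{l-1}(\vec x).
\end{equation}
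We claim that $2^{-l}\le|\nabla f_l|\le2^l$, so that all $f_l$ are smooth, and
that $\nabla^nf_l=O(r_l^{1-n})$ for each $n\ge1$. Suppose this is true for
$l-1$. A derivative of the last term in (\ref{frec}) produces a factor
$O(1/r_l)$ if it acts on the first argument of $w_l$. It produces a factor
$O(q/r_l)$ if it acts on $\vec g$ or on a derivative of $\vec g$. This proves
the bound on $\nabla^nf_l$ and shows that
\[
  \nabla f_l=\vec g+\epsilon|\vec g|\,(\nabla w_l)(\vec x,\vec e)+O(q),
  \qquad \vec e:=\vec g/|\vec g| .
\]
For small $q$ the remainder is at most $\epsilon^2|\vec g|$. Since
$|\nabla w_l|\le C'$, the claim follows for small $\epsilon$. Squaring and
using (\ref{key}), we also get
\begin{equation}
  \label{gain}
  |\nabla f_l|^2\le|\nabla f_{l-1}|^2\,
  \big[1+2\epsilon\big(\chi_l(\vec x)-\overline\chi_l(\vec x,\vec e)\big)
  +C'\epsilon^2\big].
\end{equation}

Next let $j$ belong to an $r_l$-cluster. Its position enters (\ref{frec})
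explicitly only at level $l$, where (\ref{wbounds}) gives
$|\partial_jf_l|\le C'\epsilon|\nabla f_{l-1}|r_l^{-\df}$. At levels $l'>l$ it
enters through $\vec g$, so that
\[
  \partial_jf_{l'}=\partial_jf_{l'-1}
  +\epsilon\,\partial_{\vec g}\big(|\vec g|w_{l'}\big)\cdot
  \partial_j\nabla f_{l'-1}.
\]
The same counting of derivatives yields
$\partial_j\nabla^nf_{l'}=O(r_l^{-\df-1}r_{l'}^{1-n})$ for $n\ge1$ and
$l'\ge l$, by induction on $l'$. Each later level therefore changes
$\partial_jf$ by $O(r_{l'}r_l^{-\df-1})=O(qr_l^{-\df})$. For small $q$ we
conclude that
\begin{equation}
  \label{cost}
  |\partial_jf_L(\vec x)|\le C'\epsilon\,|\nabla f_{l-1}(\vec x)|\,r_l^{-\df},
\end{equation}
and the left-hand side vanishes under the conditions stated after
(\ref{wbounds}). Note that the gain in (\ref{gain}) is of first order in
$\epsilon$, while the square of (\ref{cost}) is of second order.

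The functions $f_L$ obtained from the $d$ coordinates are the components of a
map $\vec T_s(\vec x)$. It depends on the positions of the clusters of stage
$s$ and obeys $|\vec T_s(\vec x)-\vec x|=O(q\xi_{s-1})$. If $\vec x$ and all
$\vec X_j$ are shifted by the same vector, so is $\vec T_s(\vec x)$.

\paragraph{Iteration.}
At stage $s$, a monomer is called \emph{old} if it belongs to a $\xi$-cluster
or to a cluster of an earlier stage, and \emph{new} if it belongs to a cluster
of stage $s$. We define $\phi_s(X):=\phi_{s-1}(X')$, where
$\vec X_i':=\vec T_s(\vec X_i)$ for old monomers and $\vec X'_i:=\vec X_i$ for
all others. Our test function is $\phi_S$.

Starting from $X^{(S)}:=R$, these maps generate configurations
$X^{(S-1)},\ldots,X^{(0)}$ with $\phi_S(R)=\phi_s(X^{(s)})$. For small $q$,
\begin{equation}
  \label{shift}
  |\vec X_i^{(s)}-\vec R_i|=O(q\xi_s)\le\xi_s/10 .
\end{equation}
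The function $\phi_{s-1}$ depends only on old monomers, and the map $\vec T_s$
only on new ones. The chain rule thus gives
$|\partial_i\phi_s(X^{(s)})|\le W_i^{(s)}$, where
$W_i^{(0)}:=|\partial_i\phi_0(X^{(0)})|$ and
\begin{equation}
  \label{W}
  W_j^{(s)}:=
  \begin{cases}
    \|\nabla\vec T_s(\vec X_j^{(s)})\|\,W_j^{(s-1)}, & j\text{ old},\\[1mm]
    \sum_{i\text{ old}}\|\partial_j\vec T_s(\vec X_i^{(s)})\|\,W_i^{(s-1)},
      & j\text{ new}.
  \end{cases}
\end{equation}
Here $\|\cdot\|$ is the Hilbert--Schmidt norm, and all other weights are zero.
The cut-offs $h_0$ and $h_2$, together with (\ref{shift}), ensure the following
\emph{extension property}: if $j$ lies in an $r$-cluster and $W_j^{(s)}\ne0$,
then this cluster contains a monomer $j'$ with
$|\vec R_j-\vec R_{j'}|>3r/2$.

For the response, the chain rule and the behaviour of $\vec T_s$ under shifts
give
\begin{multline*}
  D\phi_s(X)-D\phi_{s-1}(X')\\
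  =\sum_{i\text{ old}}\partial_i\phi_{s-1}(X')\cdot
  \Big\{K\big(\vec X_i-\vec T_s(\vec X_i)\big)
  +\sum_{j\text{ new}}\big(K(\vec X_j-\vec X_i)\cdot\partial_j\big)
  \vec T_s(\vec X_i)\Big\}.
\end{multline*}
Only short distances appear in the braces. Summing over the stages, we find
\begin{equation}
  \label{Derror}
  \big|D\phi_S(R)-D\phi_0(X^{(0)})\big|
  \le\sum_{s=1}^S\Big\{O(q\xi_{s-1})\sum_iW_i^{(s-1)}
  +\sum_{l=1}^L2\Lambda r_{s,l}\sum_{j\in(s,l)}W_j^{(s)}\Big\},
\end{equation}
where $j\in(s,l)$ runs over the monomers of all $r_{s,l}$-clusters. Together
with $\Gamma\phi_S\le\sum_i(W_i^{(S)})^2$, this reduces the bound (\ref{ratio})
to static averages.

\section{Disorder average over crosslinks}
\label{sec:average}

We now take the macroscopic limit, in which $\Prob$ is homogeneous and
isotropic. Let $B_r$ be the ball of radius $r$ about the origin. A quantity
\emph{lives in the window} $[r,r']$ if it depends only on the monomers with
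$r\le|\vec R_i|\le r'$ and on the springs between them.

For $n=1,2$, let $\A_n(r,r')$ be the event that the graph restricted to the
window $[r/2,2r']$ has at least $n$ distinct clusters that join $B_r$ to the
exterior of $B_{r'}$. Let $M(r)$ be the number of monomers in $B_r$ that are
connected within $B_{4r}$ to the exterior of $B_{2r}$. We call an $r$-cluster
\emph{regular} if its radius of gyration is at least $4r$ and its diameter at
most $C_0r$.

\paragraph{Static assumptions.}
We assume that the following statements hold uniformly near the gel point. In
(A1)--(A3), the lengths $r<r'$ range from a fixed microscopic length up to
$\xi$.
\begin{itemize}
\item[(A0)] The liquid in which the crosslinks are formed has short-ranged
  correlations. Its $n$-point densities are at most $C_0^n$, and
  $\E[FG]\le(1+o(1))\,\E F\,\E G$ as $r\to\infty$, uniformly over $F,G\ge0$
  that live in $[0,r]$ and $[2r,\infty)$, respectively.
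\item[(A1)] $\Prob(\A_n(r,r'))\le C_0(r/r')^{\alpha_n}$ for $n=1,2$, where
  $\alpha_1=d-\df=\beta/\nu<2$ and
  \begin{equation}
    \label{avoid}
    \alpha_2>2\alpha_1 .
  \end{equation}
\item[(A2)] $\E\exp\{M(r)/(C_0r^{\df})\}\le2$.
\item[(A3)] Regular $r$-clusters have a number density of at least
  $r^{-d}/C_0$.
\end{itemize}
For the Gaussian-core melt (A0) is exact, because disjoint regions are
independent. Assumptions (A1)--(A3) belong to the standard scaling picture of
percolation for $2\le d<6$ \cite{StAh94,BoCh99}, and we do not prove them. In
particular, (A3) expresses the cluster-size distribution $n^{-\tau}$ with
$\tau=1+d/\df$, combined with $\Rg\sim n^{1/\df}$.

The two-cluster exponent is the codimension of the singly connected bonds,
$\alpha_2=d-1/\nu$ \cite{Con82}. Hence (\ref{avoid}) is equivalent to
$\gamma>1$ for the exponent $\gamma=d\nu-2\beta$ of the mean cluster size. It
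holds with a wide margin: $(\alpha_1,\alpha_2)=(5/48,5/4)$ in $d=2$
\cite{SmWe01}, and $(\alpha_1,\alpha_2)\approx(0.48,1.86)$ in $d=3$
\cite{WaZh13}.

Very long springs can be ignored. By (A0), a spring longer than $\xi^{1/4}$
ends in $B_{C\xi}$ with probability at most $C\xi^d\mathrm e^{-\sqrt\xi/2}$. On
the other hand, (\ref{W}) gives $W_i^{(s)}\le C\xi\,[O(1)N_i]^s$, where $N_i$
counts the monomers within distance $\xi$ of $i$. Since $S=O(\ln\xi)$, moments
of fixed order of the weights are at most $\exp O(\ln^2\xi)$. By the
Cauchy--Schwarz inequality, configurations with a long spring contribute less
than any power of $1/\xi$ to the averages below, and we omit them.

All remaining lengths are at least of order $\sqrt\xi$. Therefore a cluster
that joins $B_r$ to the exterior of $B_{r'}$ realises $\A_1$ on $[r,r']$ and on
each of its subintervals. We take $\xi$ so large that $o(1)$ in (A0) is as
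small as required.

\paragraph{Depletion on one scale.}
Call $(j,j')$ a \emph{distant pair} if both monomers belong to the same regular
$r$-cluster and $|\vec R_j-\vec R_{j'}|\ge4r$. In such a cluster the mean
square distance of a pair is $2\Rg^2\ge32r^2$, and no distance exceeds $C_0r$.
So at least a fraction $16/C_0^2$ of its pairs is distant. By (A3),
\begin{equation}
  \label{pairs}
  \text{number density of distant pairs}\ \ge\ r^{2\df-d}/C .
\end{equation}

Let $m_*(\vec y)$ be $r^{-2\df}$ times the number of distant pairs with
$|\vec R_j-\vec y|\le\ell$. Then $\E m_*\ge\delta^d/C$. We also have
$m_*(\vec 0)\le C_0r^{-\df}M(\ell)\,\one_{\A_1(16\ell,r)}$, so that (A0)--(A2)
give $\E m_*^2\le C\delta^{2\df+\alpha_1}$. Let $I(\vec y)$ be the indicator of
the event $m_*(\vec y)\ge\delta^{d+1}$. For small $\delta$ this threshold is
below $\E m_*/2$, and the Paley--Zygmund inequality yields
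\begin{equation}
  \label{p}
  \E I(\vec y)\ge\frac{(\E m_*)^2}{4\,\E m_*^2}\ge p:=\delta^{\alpha_1}/C .
\end{equation}

Choose at most $C(\Lambda/\delta)^{d-1}$ directions such that every unit vector
lies within $\delta/\Lambda$ of one of them. For each such direction $\vec e$,
let $\overline I$ be the mean of $I(-t\vec e)$ over
$\Lambda r/2\le t\le\Lambda r$. Let $\mathcal E(r)$ be the event that
$\overline I<p/2$ for at least one of these directions. As $I(\vec y)$ is
determined within distance $2C_0r$ of $\vec y$, this event lives in
$[\Lambda r/4,2\Lambda r]$.

To estimate its probability, put $n:=\lfloor\Lambda/(12C_0)\rfloor$. Then
$n\overline I$ is an average of sums of $n$ indicators at points that are at
least $6C_0r$ apart. Jensen's inequality and (A0) give
$\E\mathrm e^{-n\overline I}\le2\exp\{-(1-\mathrm e^{-1})np\}$. By Markov's
inequality $\Prob(\overline I<p/2)\le2\mathrm e^{-np/8}$, and hence
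\begin{equation}
  \label{empty}
  \Prob(\mathcal E(r))\le C(\Lambda/\delta)^{d-1}\mathrm e^{-p\Lambda/C}.
\end{equation}

Now evaluate $\chi$ in any configuration with $|\vec X_j-\vec R_j|\le\ell$ for
all $j$, and let $|\vec x|\le\ell$. If $I(\vec y)=1$, then $m\ge\delta^{d+1}$
within distance $3\ell$ of $\vec y$, and so $\chi=1$ within distance $2\ell$.
Outside $\mathcal E(r)$ we therefore have
$\overline\chi(\vec x,\vec e)\ge p/4$ for \emph{every} unit vector $\vec e$.
Furthermore, $\chi(\vec x)\neq0$ requires an $r$-cluster that joins $B_{9\ell}$
to the exterior of $B_r$. If a cluster that is not an $r$-cluster does the
same, then $\A_2(9\ell,r)$ occurs. In the presence of such a second cluster we
thus have
\begin{equation}
  \label{hole}
  \chi(\vec x)-\overline\chi(\vec x,\vec e)
  \le-\frac p4+\one_{\A_2(9\delta r,r)}+\one_{\mathcal E(r)} .
\end{equation}
We call the two events on the right \emph{defects}. Whenever (\ref{hole})
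applies, the square bracket in (\ref{gain}) is at most
\begin{equation}
  \label{lambda}
  \lambda_{s,l}:=1-\frac{\epsilon p}{2}+C'\epsilon^2
  +2\epsilon\,\one_{\A_2(9\delta r_{s,l},r_{s,l})}
  +2\epsilon\,\one_{\mathcal E(r_{s,l})}.
\end{equation}

\paragraph{Recursion for the weights.}
Let $\Omega_s$ be the largest value of $(W_i^{(s)})^2$ among the monomers in
$B_{\xi_s}$, or zero if there are none. Then $\Omega_0\le C\xi^2$. Let
$r^{\df}\mu(r)$ be the number of monomers in $B_r$ whose cluster leaves
$B_{4r}$. We claim that $\Omega_s\le Z_s\Omega_{s-1}$, where
\begin{align}
  \label{Z}
  Z_s:={}&d\,\one_{\A_1(\xi_s,\xi_{s-1})}\prod_{l=1}^L\lambda_{s,l}\nonumber\\
  &+C'\epsilon^2\sum_{l=1}^L\mu(3\Lambda r_{s,l})^2\,
  \one_{\A_1(\xi_s,r_{s,l})}\one_{\A_1(3\Lambda r_{s,l},\xi_{s-1})}
  \prod_{l'<l}\lambda_{s,l'} .
\end{align}
To see this, consider a monomer $j$ in $B_{\xi_s}$ with $W_j^{(s)}\ne0$.

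If $j$ is old, its cluster leaves $B_{\xi_{s-1}}$ by the extension property.
This cluster differs from all clusters of stage $s$. In view of (\ref{shift}),
the bound (\ref{hole}) applies at $\vec x=\vec X_j^{(s)}$ on all $L$ levels.
Equations (\ref{gain}) and (\ref{W}) then give the first line of (\ref{Z}).

If $j$ is new and of level $l$, its cluster leaves $B_{r_{s,l}}$. The old
monomers $i$ that contribute to (\ref{W}) lie in $B_{3\Lambda r_{s,l}}$, and
their clusters leave $B_{\xi_{s-1}}$. There is at least one of them, and there
are at most $C'r_{s,l}^{\df}\mu(3\Lambda r_{s,l})$. For small $q$, the bound
(\ref{hole}) applies at each of the points $\vec X_i^{(s)}$ on all levels
$l'<l$. Equations (\ref{gain}) and (\ref{cost}) now give the $l$-th term in the
second line of (\ref{Z}).

Summing over the monomers in $B_{\xi_S}$ and dividing by the volume of this
ball, we obtain
\begin{equation}
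  \label{WZ}
  \Big[\sum_i(W_i^{(S)})^2\Big]_\av
  \le C\xi^2\xi_S^{-\alpha_1}\;\E\Big[\mu(\xi_S)\prod_{s=1}^SZ_s\Big].
\end{equation}

\paragraph{Factorisation over scales.}
Suppose that finitely many quantities $F_a\ge0$ live in windows that are
separated from each other by factors of at least two. Let finitely many further
intervals be given, which we call gaps; they may be single points. Suppose that
an event $\A$ implies $\A_1(r,r')$ for every $[r,r']\subset[\xi_S,\xi]$ that
avoids all windows and gaps. For a window or gap whose part in $[\xi_S,\xi]$ is
$[r,r']$, write $\omega:=(r'/r)^{\alpha_1}$. Then
\begin{equation}
  \label{chain}
  \E\Big[\one_\A\prod_aF_a\Big]\le C\Big(\frac{\xi_S}{\xi}\Big)^{\alpha_1}
  \prod_{\text{windows }a}\big(C\omega_a\,\E F_a\big)
  \prod_{\text{gaps}}\big(C\omega\big).
\end{equation}
Indeed, removing $n$ windows and gaps from $[\xi_S,\xi]$ leaves at most $n+1$
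intervals $(r,r')$. In each we retain the event $\A_1(4r,r'/4)$, which lives in
$[2r,r'/2]$, or no condition at all if $r'\le16r$. In either case the
probability is at most $C(r/r')^{\alpha_1}$. All factors now decouple by (A0),
at the expense of a factor two for each, and (\ref{chain}) follows. We refer to
the factors in the two products as \emph{costs}.

By (A1), the cost of the defect $\A_2(9\delta r,r)$ is at most
$C\delta^{\alpha_2-\alpha_1}$. Because of (\ref{avoid}) and (\ref{p}), we can
fix $\delta$ so small that this is below $p/16$. This is the only step that
uses the mutual avoidance of clusters. By (\ref{empty}), we can then fix
$\Lambda$ so large that the cost of $\mathcal E(r)$ is below $p/16$ as well.

The factors $\mu(r)$ in (\ref{WZ}) depend on entire balls, so we decompose them
into shells. Let $t_b:=2^b\xi_S$ and $\mu_0:=t_0^{-\df}M(t_0)$. For $b\ge1$,
cover $B_{t_b}\setminus B_{t_{b-1}}$ by a bounded number of balls of radius
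$t_b/16$ centred in this shell. Let $t_b^{\df}\mu_b$ be the sum of the
corresponding translates of $M(t_b/16)$. Then $\mu_0$ lives in $[0,4t_0]$,
$\mu_b$ lives in $[t_b/4,4t_b]$, and for $r\ge\xi_S$
\begin{equation}
  \label{shells}
  \mu(r)\le\sum_{b:\,t_b<2r}(t_b/r)^{\df}\mu_b .
\end{equation}
By (A2) and H\"older's inequality, there is a constant $C_1$ such that
$\E\mathrm e^{\mu_b/C_1}\le2$ for all $b$.

Now multiply out the product in (\ref{WZ}). Consider a term in which $n$ stages
contribute a summand from the second line of (\ref{Z}). It contains $n+1$
factors $\mu(r)$ or $\mu(r)^2$, whose radii differ by factors of at least two.
By (\ref{shells}), the sum of these $\mu(r)$ is at most $C\sum_bv_b\mu_b$, with
nonrandom coefficients $0\le v_b\le1$ that obey $\sum_bv_b\le n+1$. The product
of the $n+1$ factors is therefore at most
\begin{equation}
  \label{massprod}
  C^{n+1}\exp\Big\{\sum_b\frac{v_b\mu_b}{5C_1}\Big\}
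  \le\frac{C^{n+1}}5\sum_{a=0}^4\ \prod_{b\equiv a\ (\mathrm{mod}\ 5)}
  \big(1+v_b\,\mathrm e^{\mu_b/C_1}\big),
\end{equation}
where we have used the convexity of the exponential twice.

We also multiply out the products in (\ref{massprod}) and the factors
(\ref{lambda}). Each resulting term selects some shells and at most one defect
per level. The windows of the selected shells are separated from each other,
and for small $q$ so are those of the selected defects. If the window of a
defect comes within a factor two of that of a selected shell, we replace the
indicator of the defect by one. For small $q$ each shell removes at most one
defect, and we compensate for this by multiplying the cost of every shell by
$16/p$.

We can now apply (\ref{chain}), with $\A$ the intersection of the events $\A_1$
from (\ref{Z}). The gaps are the points $\xi_s$ and the $n$ intervals
$[r_{s,l},3\Lambda r_{s,l}]$. The contributions are as follows.
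\begin{itemize}
\item Each point $\xi_s$ costs $C$, and each of the other gaps costs $C'$.
\item Each shell costs $C'$. The sum over the selections of shells gives
  at most $\prod_b(1+C'v_b)\le\mathrm e^{C'(n+1)}$.
\item The sum over the selections of defects replaces each $\lambda_{s,l}$ by
  $1-\epsilon p/4+C'\epsilon^2$. For small $\epsilon$ this is at most
  $\lambda:=1-\epsilon p/8$.
\end{itemize}
Collecting all terms, we arrive at
\begin{equation}
  \E\Big[\mu(\xi_S)\prod_{s=1}^SZ_s\Big]
  \le C'\Big(\frac{\xi_S}{\xi}\Big)^{\alpha_1}
  \Big(C\lambda^L+C'\epsilon^2\sum_{l=1}^L\lambda^{l-1}\Big)^S .
\end{equation}
The second term in the last bracket is at most $8C'\epsilon/p$, whatever the
value of $L$. We fix $\epsilon$ so that it is below $1/4$, and then $L$ so that
$C\lambda^L\le1/4$. The argument is unchanged if the recursion is stopped at an
earlier stage. Hence (\ref{WZ}) gives
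\begin{equation}
  \label{Wfinal}
  \Big[\sum_i(W_i^{(s)})^2\Big]_\av\le C'\,2^{-s}\xi^{2-\alpha_1},
  \qquad 1\le s\le S .
\end{equation}

\paragraph{The response.}
By (A2), applied to $M(r/2)$, the monomers whose cluster extends beyond a
distance $3r/2$ from them have a density of at most $Cr^{-\alpha_1}$. With the
extension property, this shows that (\ref{Wfinal}) also holds for $s=0$. It
also bounds the density of nonzero terms in each sum over monomers in
(\ref{Derror}). The Cauchy--Schwarz inequality and (\ref{Wfinal}) then give
\begin{align}
  \label{Dfinal}
  \big[\,|D\phi_S(R)-D\phi_0(X^{(0)})|\,\big]_\av
  &\le O(\xi^{1-\alpha_1/2})\sum_{s=1}^S
  \Big(q\,\xi_{s-1}^{1-\alpha_1/2}+\sum_{l=1}^Lr_{s,l}^{1-\alpha_1/2}\Big)
  \nonumber\\
  &=O(q^{1-\alpha_1/2})\,\xi^{2-\alpha_1},
\end{align}
where we used $\alpha_1<2$.

In $D\phi_0(X^{(0)})$ we keep only the distant pairs for $r=\xi$, as
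(\ref{Hpos}) allows. Let $\vec y:=(\vec R_j-\vec R_{j'})/\xi$, so that
$4\le|\vec y|\le C_0$. By (\ref{shift}), such a pair contributes at least
$\xi^{2-\df}(|K\vec y|^2/|\vec y|-O(q))$. The angular mean of
$|K\vec y|^2/|\vec y|$ is $|\vec y|/(2d)\ge2/d$. Isotropy and (\ref{pairs})
thus give $[D\phi_0(X^{(0)})]_\av\ge\xi^{2-\alpha_1}/C$ for small $q$.

We finally fix $q$ so small that all earlier requirements are met and that
(\ref{Dfinal}) is less than half of this lower bound. Then
\begin{equation}
  [D\phi_S]_\av\ge\xi^{2-\alpha_1}/C,\qquad
  [\Gamma\phi_S]_\av\le C'\,2^{-S}\xi^{2-\alpha_1}.
\end{equation}
We insert this into (\ref{ratio}) and recall that
$S=\lfloor\ln\xi/(2(L+1)\ln q^{-1})\rfloor$. Under assumptions (A0)--(A3), and
for all sufficiently large $\xi$, the result is
\begin{equation}
  \overline\eta\ge\frac{\zeta}{\rho\,C'}\;\xi^{\,2-\beta/\nu+\theta},\qquad
  \theta:=\frac{\ln2}{2(L+1)\ln q^{-1}}>0 .
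\end{equation}
This is (\ref{main}). For the critical exponent it implies
\begin{equation}
  k\ge2\nu-\beta+\nu\theta>2\nu-\beta .
\end{equation}

\section{Discussion and outlook}

The bound of \cite{KLMZ} is proportional to the mass-weighted average of
$\Rg^2$ and is attained for an isolated cluster. We have found that in the melt
it falls short of the viscosity by a factor that diverges at least like
$\xi^\theta$. In particular, no choice of test fields in Fixman's upper bound
can yield $k=2\nu-\beta$. Interactions between clusters cannot be absorbed into
their shapes and a finite friction constant per monomer, even though the
springs are free to cross.

The pair potential entered only through (A0)--(A3). The derivation applies
equally to any other homogeneous and isotropic crosslink ensemble that has
these properties and Gaussian tails for the lengths of the springs. The
decisive condition is $\alpha_2>2\alpha_1$. If clusters overlapped
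independently, one would have $\alpha_2=2\alpha_1$ and the argument would give
nothing. This is consistent with the model without excluded volume, whose
viscosity is exactly a sum over clusters \cite{BrLo99}.

Our estimates are far from optimal, and the value of $\theta$ they provide is
presumably very small. They therefore do not contradict measurements close to
$2\nu-\beta$, such as those of \cite{LuMo95}. Nor do they apply to
momentum-conserving dynamics or to solutions with hydrodynamic interactions.
The true value of $k$ remains open. Since
$\alpha_2-2\alpha_1=(\gamma-1)/\nu$ vanishes as $d\to6$, an expansion in $6-d$
may be a way to compute it.

\end{document}
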